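\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cp}{\mathord{\curlywedge}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\eps}{\varepsilon}

\title[Random model sets with positive entropy]{Random model sets with positive entropy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

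\begin{abstract}
J\"ager, Lenz and Oertel showed that filling the gaps of a Cantor set of positive measure at random almost surely gives a proper window whose model sets have positive topological entropy. We derive this from Kolmogorov's zero-one law and the mean value of a lattice point count. The proof uses no ergodic theorem, no torus parametrisation and no inductive construction. We also recover the exact value of the entropy, and show that unique ergodicity fails however small the positive measure of the Cantor set is.

\medskip
\noindent\textsc{R\'esum\'e.} Nous donnons une preuve courte, fond\'ee sur la loi du z\'ero-un, du th\'eor\`eme de J\"ager, Lenz et Oertel sur l'entropie des ensembles mod\`eles \`a fen\^etre al\'eatoire.
\end{abstract}

\maketitle

\section{Introduction}

Model sets are among the best studied examples of aperiodic order, see \cite{BG}. Much of their dynamics is decided by the boundary of the window that selects their points. A boundary of positive measure leaves room for disorder, and J\"ager, Lenz and Oertel \cite{JLO} showed that a natural family of random windows on the real line uses all of this room. The aim of this note is a short and elementary proof of their theorem.

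\smallskip

A lattice $\cL\subseteq\R^N\times\R$ is called \emph{irrational} if the projection to $\R^N$ is one-to-one on $\cL$ and the projection of $\cL$ to $\R$ is dense. We denote the two images by $L$ and $L^*$, and the covolume of $\cL$ by $\vol(\cL)$. The \emph{star map} $L\to L^*$, $x\mapsto x^*$, is defined by $(x,x^*)\in\cL$. A bounded set $W\subseteq\R$, the \emph{window}, selects the point set
\[
 \cp(W)\ =\ \{x\in L\mid x^*\in W\}.
\]
The window is \emph{proper} if $W=\cl(\inte(W))$. The \emph{hull} $\Omega(\cp(W))$ is the closure of the set of translates of $\cp(W)$, and $\R^N$ acts on it by translation. We write $|\cdot|$ for Lebesgue measure on $\R$.

For a proper window with $|\partial W|=0$, this action is uniquely ergodic \cite{Sch} and has zero entropy \cite{BLR}. In general, Huck and Richard \cite{HR} bounded the pattern entropy by $|\partial W|\log 2/\vol(\cL)$. A thick boundary does not force positive entropy, as was shown in \cite{BJL} by means of Toeplitz flows and in \cite{FGJO} for Euclidean schemes. In symbolic dynamics, Markley and Paul \cite{MP} found much earlier that positive entropy and failure of unique ergodicity are topologically generic among the almost automorphic subshifts attached to a suitable nowhere dense set of positive measure. For related constructions see \cite{Wil} and, more recently, \cite{Dre}.

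The windows of \cite{JLO} are obtained as follows. Let $C\subseteq[0,1]$ be a Cantor set with $|C|>0$, and let $G_1,G_2,\ldots$ be its \emph{gaps}, the bounded components of $\R\setminus C$. For $\omega\in\Sigma^+=\{0,1\}^\N$ put
\[
 W(\omega)\ =\ C\cup\bigcup_{n:\,\omega_n=1}G_n .
\]
Let $\Prob$ be the Bernoulli measure on $\Sigma^+$ with weights $p$ and $1-p$, where $0<p<1$.

\begin{theorem}[{\cite[Theorem 1.1]{JLO}}]\label{t.main}
Let $\cL$ be an irrational lattice with injective star map. For $\Prob$-almost every $\omega$ the following holds.
\begin{enumerate}
\item[(i)] The window $W(\omega)$ is proper.
\item[(ii)] For every $\vartheta\in\R$, the topological entropy of $(\Omega(\cp(W(\omega)+\vartheta)),\R^N)$ is at least $|C|\log 2/\vol(\cL)$. In particular, it is positive.
\item[(iii)] This system is minimal for every $\vartheta$ in the residual set $\Theta=\R\setminus(L^*-C)$.
\end{enumerate}
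\end{theorem}

\begin{remark}\label{r.main}
(a) We also prove the extended version \cite[Theorem 5.4]{JLO}, see Theorem~\ref{t.extended}. In particular, equality holds in (ii). Failure of unique ergodicity, which is obtained in \cite{JLO} for $|C|>1/2$, holds without this restriction.

(b) Injectivity of the star map is used tacitly in \cite{JLO}, where points are identified with their star images. It holds whenever $\cL$ has a generating matrix with rationally independent entries. It is automatic for $N=1$, since otherwise $L^*$ would be cyclic. For $N\geq2$ it can fail, as for
\[
 \cL=\{(k,\,m+n\sqrt2,\,m-n\sqrt2)\mid k,m,n\in\Z\}.
\]
Whenever it fails, the entropy is zero for all $\omega$ and $\vartheta$ (Lemma~\ref{l.upper}). So the hypothesis excludes exactly those lattices for which (ii) is false. Our proofs of (i) and (iii) do not use it.
\end{remark}

The entropy comes from the points that are selected by $C$ itself, because they can be kept or deleted at will. This insight is due to \cite{JLO}, as is the observation that a small common translation moves finitely many non-endpoints of $C$ into different gaps. The proof given there, which is the only one we know of, selects infinitely many disjoint families of gaps by induction and applies the Borel--Cantelli lemma. Moody's uniform distribution theorem \cite{Moo}, which rests on the ergodic theorem, and Fubini's theorem then supply an independent set of positive density. A series of criteria turns this set into a fullshift inside a fibre of the torus parametrisation. Properness has a separate proof.

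Two observations make these steps unnecessary. First, the appearance of a given pattern at arbitrarily small translations is a \emph{tail event}. A single translation bounds its probability from below, and so the probability is one. The case of a one-point pattern is properness. Secondly, entropy can be estimated one cube at a time, with a different position of the window for each cube. No infinite set of positive density is needed, and a good position exists because a function cannot lie below its mean almost everywhere. This is Blichfeldt's averaging principle \cite{Bli}.

Section~\ref{s.prelim} collects definitions and two elementary lemmas, and Section~\ref{s.random} contains the proof of Theorem~\ref{t.main}. The extended version is proved in Section~\ref{s.extended}. Section~\ref{s.higher} comments on internal spaces of higher dimension.

\section{Preliminaries}\label{s.prelim}

Everything in this section is standard. We include the proofs of the two lemmas. Throughout, $\cL$ is an irrational lattice and $F_t=[-t,t]^N$.

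\subsection{Hulls and topological entropy}
View $\R^N\cup\{\infty\}$ as a sphere by stereographic projection. For closed $\Gamma,\Gamma'\subseteq\R^N$, let $d(\Gamma,\Gamma')$ be the Hausdorff distance between $\Gamma\cup\{\infty\}$ and $\Gamma'\cup\{\infty\}$. The closed subsets of $\R^N$ then form a compact metric space on which translation acts continuously \cite{LS}. Hulls are taken in this space. Two properties are immediate from the definition of $d$.
\begin{enumerate}
\item[(D1)] For each $r>0$ there is $\eps>0$ such that $d(\Gamma,\Gamma')\geq\eps$ whenever $0\in\Gamma$ and $\Gamma'$ has no point of norm less than $r$.
\item[(D2)] For each $\eps>0$ there is $\rho>0$ such that $d(\Gamma,\Gamma'+v)\leq\eps$ whenever $\Gamma\cap F_\rho=\Gamma'\cap F_\rho$ and $v\in F_{1/\rho}$.
\end{enumerate}
A subset of a hull is \emph{$(\eps,t)$-separated} if any two distinct elements $\Gamma,\Gamma'$ of it satisfy $d(\Gamma-s,\Gamma'-s)\geq\eps$ for some $s\in F_t$. If $\sep(\eps,t)$ is the largest size of such a subset, the \emph{topological entropy} is
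\[
 \htop\ =\ \sup_{\eps>0}\ \limsup_{t\to\infty}\ (2t)^{-N}\log\sep(\eps,t).
\]

\subsection{Counting lattice points}
Let $\T=(\R^N\times\R)/\cL$, with Haar probability measure $d\xi$, and write $[s,h]$ for the class of $(s,h)$. For $V\subseteq\R$ we have
\begin{equation}\label{e.shift}
 \cp(V+y^*)\ =\ \cp(V)+y\qquad(y\in L).
\end{equation}
Hence $\cp_\xi(V):=\cp(V+h)-s$ depends only on $\xi=[s,h]$.

\begin{lemma}\label{l.lattice}
Let $V\subseteq\R$ be a bounded Borel set.
\begin{enumerate}
\item[(a)] There is $r>0$ such that, for every $\xi$, distinct points of $\cp_\xi(V)$ have distance at least $r$.
\item[(b)] $\displaystyle\int_\T\#(\cp_\xi(V)\cap F_t)\,d\xi=(2t)^N|V|/\vol(\cL)$ for all $t>0$.
\item[(c)] For each $\delta>0$ there is $R>0$ such that every $\xi\in\T$ equals $[v,u]$ for some $v\in F_R$ and $|u|\leq\delta$. In particular, every translate of $\cp(V)$ equals $\cp(V+u)-v$ for some such $v$ and $u$.
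\end{enumerate}
\end{lemma}

\begin{proof}
(a) The differences lie in $\cp(V-V)$, which has finitely many points in $F_1$.

(b) If $\xi$ is the class of $z$, the integrand equals $\sum_{\ell\in\cL}1_{F_t\times V}(\ell-z)$. Integrate over a fundamental domain $D$ and use that the sets $\ell-D$ tile $\R^{N+1}$.

(c) As $L^*$ is dense, the images of the sets $(-R,R)^N\times(-\delta,\delta)$, $R>0$, form an increasing open cover of the compact space $\T$. For the last claim take $\xi=[s,0]$.
\end{proof}

\subsection{Small translations of the window}
We write $V_\delta=V+[-\delta,\delta]$.

\begin{lemma}\label{l.stable}
Let $W=W(\omega)$ for some $\omega\in\Sigma^+$, and let $h\in\R$. If $|u-h|\leq\delta$, then $\cp(W+u)$ and $\cp(W+h)$ agree outside $\cp(C_\delta+h)$. For fixed $t$, they agree on $F_t\setminus\cp(C+h)$ for all $u$ sufficiently close to $h$.
\end{lemma}

\begin{proof}
The function $1_W$ is constant on every interval that avoids $C$, which gives the first claim. The finite sets $\cp(C_\delta+h)\cap F_t$ decrease to $\cp(C+h)\cap F_t$ as $\delta\downarrow0$, and so equal it for small $\delta$.
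\end{proof}

\section{Random windows and positive entropy}\label{s.random}

We now prove Theorem~\ref{t.main}. Following \cite{JLO}, let $\tilde C$ be the set of points of $C$ that lie in the closure of no component of $\R\setminus C$. Then $C\setminus\tilde C$ is countable, and so $\tilde C$ is dense in $C$. For finite sets $Q\subseteq P\subseteq\R$, consider the open set of translations that produce the pattern $Q$ on $P$,
\[
 U_{P,Q}(\omega)\ =\ \{u\in\R\mid P\cap(C+u)=\emptyset\ \text{ and }\ P\cap(W(\omega)+u)=Q\}.
\]
The next lemma is the only probabilistic step. It is a version of \cite[Lemma 5.3]{JLO} in which the exceptional set of $\omega$ does not depend on $h$.

\begin{lemma}\label{l.zeroone}
Almost surely, $\cl(U_{P,Q}(\omega))$ contains every $h$ with $P\subseteq\tilde C+h$.
\end{lemma}

\begin{proof}
The set of these $h$ has a countable dense subset, so it suffices to treat one of them. Let $A_\delta$ be the event that $U_{P,Q}(\omega)$ meets $(h-\delta,h+\delta)$. It is a union of cylinders. We have to show that $A=\bigcap_{\delta>0}A_\delta$ has probability one. Since $P-h\subseteq\tilde C$,
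\begin{equation}\label{e.avoid}
 \text{any given component of $\R\setminus C$ is disjoint from $P-u$ for all $u$ near $h$.}
\end{equation}
So changing one coordinate of $\omega$ does not change $U_{P,Q}(\omega)$ near $h$. Hence $A$ is a tail event.

Only finitely many gaps are long enough to contain two points of a translate of $P$. Apply \eqref{e.avoid} to these gaps and to the unbounded components. It follows that for $u$ near $h$ and outside the nowhere dense set $P-C$, the points of $P-u$ lie in pairwise different gaps. For any one such $u$, the event $u\in U_{P,Q}(\omega)$ prescribes $\#P$ coordinates of $\omega$. Thus $\Prob(A_\delta)\geq\min\{p,1-p\}^{\#P}$ for all $\delta$. Letting $\delta\downarrow0$ gives $\Prob(A)>0$, and $\Prob(A)=1$ by Kolmogorov's zero-one law.
\end{proof}

Let $\Sigma_0^+$ be the set of $\omega$ for which the conclusion of the lemma holds for all of the countably many pairs of finite sets $Q\subseteq P\subseteq L^*$. Then $\Prob(\Sigma_0^+)=1$. For the rest of this section we fix $\omega\in\Sigma_0^+$ and write
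\[
 W=W(\omega),\qquad \Omega_\vartheta=\Omega(\cp(W+\vartheta)).
\]
Further, let $\T_0$ consist of all $[s,h]$ with $h$ outside the countable set $L^*-(C\setminus\tilde C)$. This is a translation invariant subset of $\T$ of full measure, where $s\in\R^N$ acts by adding $[s,0]$.

\begin{prop}\label{p.free}
Suppose that the star map is injective. For every $\vartheta\in\R$, every $\xi\in\T_0$ and every $E\subseteq\cp_\xi(C)$, the set $\Gamma=\cp_\xi(W\setminus C)\cup E$ belongs to $\Omega_\vartheta$.
\end{prop}

\begin{proof}
By translation invariance we may assume $\xi=[0,h]$. Fix $t>0$ and put
\[
 S=\cp(C+h)\cap F_t,\qquad P=S^*,\qquad Q=(E\cap S)^*.
\]
As $\xi\in\T_0$, we have $P\subseteq\tilde C+h$, and so $h\in\cl(U_{P,Q}(\omega))$. Since $U_{P,Q}(\omega)$ is open, it contains points $u$ of the dense set $\vartheta+L^*$ that are arbitrarily close to $h$. For such $u$, the set $\cp(W+u)$ is a translate of $\cp(W+\vartheta)$ by \eqref{e.shift}. It agrees with $\Gamma$ on $S$, by the definition of $U_{P,Q}(\omega)$ and injectivity of the star map. If $u$ is close enough to $h$, it agrees with $\Gamma$ on $F_t\setminus S$ as well, by Lemma~\ref{l.stable}. As $t$ was arbitrary, (D2) gives $\Gamma\in\Omega_\vartheta$.
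\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
(i) The set $W$ is compact and $W\setminus C$ is open. For $P=Q=\{0\}$ we have $U_{P,Q}(\omega)=-(W\setminus C)$, so Lemma~\ref{l.zeroone} says that $\tilde C\subseteq\cl(W\setminus C)$. As $\tilde C$ is dense in $C$, the window is proper.

(ii) Let $t>0$. By Lemma~\ref{l.lattice}(b), there is $\xi\in\T_0$ for which $S=\cp_\xi(C)\cap F_t$ has at least $(2t)^N|C|/\vol(\cL)$ points. By Proposition~\ref{p.free}, the $2^{\#S}$ sets
\[
 \cp_\xi(W\setminus C)\cup E,\qquad E\subseteq S,
\]
belong to $\Omega_\vartheta$. They are subsets of $\cp_\xi([0,1])$, and any two of them differ at a point of $F_t$. By Lemma~\ref{l.lattice}(a) and (D1), they are $(\eps,t)$-separated for an $\eps>0$ that does not depend on $t$. Hence $\htop\geq|C|\log2/\vol(\cL)$.

(iii) This is the usual argument for generic model sets, compare \cite{Sch}. The set $L^*-C$ is meagre, so $\Theta$ is residual. Let $\vartheta\in\Theta$, $\Lambda=\cp(W+\vartheta)$ and $\eps>0$. Since $\cp(C+\vartheta)$ is empty, Lemma~\ref{l.stable} and (D2) give $\delta>0$ such that $d(\cp(W+\vartheta+u),\Lambda)\leq\eps$ for $|u|\leq\delta$. By Lemma~\ref{l.lattice}(c), there is $R$ such that every translate $\Gamma$ of $\Lambda$ satisfies
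\[
 \min_{v\in F_R}d(\Gamma+v,\Lambda)\ \leq\ \eps.
\]
This condition is closed in $\Gamma$, so it holds throughout $\Omega_\vartheta$. As $\eps$ was arbitrary, every orbit closure contains $\Lambda$ and therefore equals $\Omega_\vartheta$.
\end{proof}

\begin{remark}
The set $\Sigma_0^+$ is a countable intersection of open sets $A_\delta$ of full measure. So it is also residual in $\Sigma^+$, in the spirit of \cite{MP}.
\end{remark}

\section{Exact entropy, embedded fullshifts and unique ergodicity}\label{s.extended}

The aim of this section is the extended version of Theorem~\ref{t.main}. The \emph{asymptotic density} of $S\subseteq\R^N$ is $\nu(S)=\limsup_{t\to\infty}(2t)^{-N}\#(S\cap F_t)$. The following weak form of uniform distribution \cite{Moo} is all we need.

\begin{lemma}\label{l.density}
Let $V\subseteq\R$ be compact. Then $\nu(\cp_\xi(V))\leq|V|/\vol(\cL)$ for all $\xi\in\T$, with equality for almost all $\xi$.
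\end{lemma}

\begin{proof}
Take $\delta$ and $R$ as in Lemma~\ref{l.lattice}(c). Every $\eta\in\T$ equals $\xi+[v,u]$ with $v\in F_R$ and $|u|\leq\delta$, and then $\cp_\xi(V)-v\subseteq\cp_\eta(V_\delta)$. Hence
\[
 \#(\cp_\xi(V)\cap F_t)\ \leq\ \int_\T\#(\cp_\eta(V_\delta)\cap F_{t+R})\,d\eta\ =\ (2t+2R)^N|V_\delta|/\vol(\cL).
\]
The inequality follows on letting $t\to\infty$ and then $\delta\to0$. The functions $\xi\mapsto(2n)^{-N}\#(\cp_\xi(V)\cap F_n)$, $n\geq1$, are uniformly bounded and have mean $|V|/\vol(\cL)$. By Fatou's lemma, their upper limit has at least this mean. This forces equality almost everywhere.
\end{proof}

The upper bound for the entropy is due to Huck and Richard \cite{HR}. We adapt their counting argument to separated sets, which also gives the claim in Remark~\ref{r.main}(b).

\begin{lemma}\label{l.upper}
For all $\omega\in\Sigma^+$ and $\vartheta\in\R$, the entropy of $\Omega(\cp(W(\omega)+\vartheta))$ is at most $|C|\log2/\vol(\cL)$. It is zero if the star map is not injective.
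\end{lemma}

\begin{proof}
Write $W=W(\omega)$ and fix $\eps,\delta>0$. Take $\rho$ from (D2) for $\eps/2$, and $R$ from Lemma~\ref{l.lattice}(c). Cut $F_R$ into $k$ cubes of side at most $1/\rho$, and put $t'=t+R+\rho$.

Write each translate of $\cp(W+\vartheta)$ as $\cp(W+\vartheta+u)-v$ with $v\in F_R$ and $|u|\leq\delta$. Classify the translates by a cube containing $v$ and by the trace $\cp(W+\vartheta+u)\cap F_{t'}$. By (D2), members $\Gamma,\Gamma'$ of one class satisfy $d(\Gamma-s,\Gamma'-s)\leq\eps/2$ for all $s\in F_t$. The same holds in the closure of a class, and these closures cover the hull. By Lemma~\ref{l.stable}, the traces can differ only on $\cp(C_\delta+\vartheta)$. Therefore
\[
 \log\sep(\eps,t)\ \leq\ \log k+\#(\cp(C_\delta+\vartheta)\cap F_{t'})\cdot\log2 .
\]
Now apply Lemma~\ref{l.density} to $C_\delta$ and let $\delta\to0$.

If $y^*=0$ for some $y\in L\setminus\{0\}$, then all the sets $\cp(W+\vartheta+u)$ have period $y$. Each trace is then determined by its part in the shell $F_{t'}\setminus F_{t'-\|y\|_\infty}$. By Lemma~\ref{l.lattice}(a), this shell contains $O(t^{N-1})$ points of $\cp(C_\delta+\vartheta)$. So $\log\sep(\eps,t)=O(t^{N-1})$.
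\end{proof}

Two more notions are needed to state the result. In the terminology of \cite{JLO}, an \emph{embedded fullshift} is a pair $(\Xi,S)$, where $\Xi$ is a closed subset of the hull, $\bigcup_{\Gamma\in\Xi}\Gamma$ is uniformly discrete, $\nu(S)>0$, and every subset of $S$ has the form $\Gamma\cap S$ with $\Gamma\in\Xi$.

For a proper window $W\subseteq\R$, the \emph{torus parametrisation} \cite{BLM} is the factor map $\beta_\vartheta:\Omega(\cp(W+\vartheta))\to\T$ characterised by
\begin{equation}\label{e.fibre}
 \beta_\vartheta(\Gamma)=\xi\quad\Longleftrightarrow\quad
 \cp_\xi(\inte(W)+\vartheta)\subseteq\Gamma\subseteq\cp_\xi(W+\vartheta).
\end{equation}
We use it only to say what the fibres in part (a) below are.

\begin{theorem}\label{t.extended}
Let $\cL$ be an irrational lattice with injective star map. Let $\omega$ belong to the full measure set $\Sigma_0^+$, and write $W=W(\omega)$ and $\Omega_\vartheta=\Omega(\cp(W+\vartheta))$. Then $W$ is proper, $\partial W=C$, and the following holds for every $\vartheta\in\R$.
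\begin{enumerate}
\item[(a)] If $\eta=\xi+[0,\vartheta]$ lies in $\T_0$, then
\[
 \beta_\vartheta^{-1}(\xi)\ =\ \{\cp_\eta(W\setminus C)\cup E\mid E\subseteq\cp_\eta(C)\}.
\]
For almost every $\xi\in\T$, the pair $(\beta_\vartheta^{-1}(\xi),\cp_\eta(C))$ is an embedded fullshift of asymptotic density $|C|/\vol(\cL)$.
\item[(b)] The topological entropy of $(\Omega_\vartheta,\R^N)$ equals $|C|\log2/\vol(\cL)$.
\item[(c)] If $\vartheta$ lies in the residual set $\Theta$, then $(\Omega_\vartheta,\R^N)$ is minimal.
\item[(d)] The system $(\Omega_\vartheta,\R^N)$ is not uniquely ergodic.
\end{enumerate}
\end{theorem}

\begin{proof}
Properness and (c) were proved in Section~\ref{s.random}. The case $P=\{0\}$, $Q=\emptyset$ of Lemma~\ref{l.zeroone} gives $C\subseteq\cl(\R\setminus W)$. Hence $\partial W=C$ and $\inte(W)=W\setminus C$.

(a) The formula for the fibre is Proposition~\ref{p.free} combined with \eqref{e.fibre}. The fibre is closed, and the union of its elements is the uniformly discrete set $\cp_\eta(W)$. The density is given by Lemma~\ref{l.density}.

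(b) Combine the lower bound from Section~\ref{s.random} with Lemma~\ref{l.upper}.

(d) Let $V$ be either $W$ or $W\setminus C$. By Proposition~\ref{p.free}, the map $\xi\mapsto\cp_\xi(V)$ sends $\T_0$ into $\Omega_\vartheta$, and it turns addition of $[s,0]$ into translation by $-s$. It is Borel measurable. Indeed, the sets $\{\Gamma\mid\Gamma\cap O\neq\emptyset\}$ with $O\subseteq\R^N$ open generate the Borel $\sigma$-algebra, and their preimages lift to the Borel sets $\cL-(O\times V)$. So the image of Haar measure is an invariant probability measure on $\Omega_\vartheta$. By Lemma~\ref{l.lattice}(b), the mean of $\#(\Gamma\cap F_1)$ under this measure is $2^N|V|/\vol(\cL)$. As $|C|>0$, the two choices of $V$ give different measures.
\end{proof}

\section{Remarks on higher-dimensional internal spaces}\label{s.higher}

The order of the real line played no role in the proofs. Let $\cL\subseteq\R^N\times\R^M$ be a lattice on which both projections are injective and whose projection to $\R^M$ is dense. Let $C\subseteq\R^M$ be compact and nowhere dense with positive measure. Define the gaps, the windows $W(\omega)$ and the set $\tilde C$ as before, and assume that
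\begin{itemize}
\item the diameters of the gaps tend to zero;
\item $\tilde C$ is dense in $C$, and $C\setminus\tilde C$ has measure zero.
\end{itemize}
Then Theorems~\ref{t.main} and~\ref{t.extended} hold with the same proofs. Intervals are replaced by balls and $[0,1]$ by the convex hull of $C$, and the set $L^*-(C\setminus\tilde C)$ is null instead of countable. The first assumption is what puts the points of $P-u$ into different gaps in Lemma~\ref{l.zeroone}. This covers the Sierpi\'nski carpets of positive measure suggested in \cite[Section 8]{JLO}.

\end{document}
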